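\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cit}[theorem]{Citation}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newtheorem*{main:retract}{Theorem~\ref{thrm:main}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rips}{\mathcal{VR}}
\newcommand{\cB}{\overline{B}}
\newcommand{\hull}[1]{\widehat{#1}}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\begin{document}

\title{Ball hulls and Vietoris--Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

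\begin{abstract}
We give a short, elementary proof of Zaremsky's theorem that the Morse Criterion and the Link Criterion on a metric space $X$ force inclusions of Vietoris--Rips complexes $\rips_t(X)\to\rips_s(X)$ to be homotopy equivalences. The proof uses no Morse theory. We apply the Link Criterion to the ball hull of a simplex, where one of its two alternatives cannot occur. The other alternative gives a straight-line homotopy that removes all the simplices of largest diameter at once. As an application, the resulting deformation retraction can be made to commute with every isometry of $X$.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

The finite subsets of diameter at most $t$ in a metric space $X$ form a simplicial complex, the Vietoris--Rips complex $\rips_t(X)$. As $t$ grows these complexes exhaust the full simplex on $X$. In topological data analysis one wants to know over which ranges of $t$ the homotopy type stays the same, and in geometric group theory one wants to know whether the complexes become contractible for some finite $t$.

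In \cite{zaremsky22} Zaremsky addressed both questions with two conditions on $X$. The \emph{Morse Criterion} (Definition~\ref{def:morse}) is a finiteness condition, and the \emph{Link Criterion} (Definition~\ref{def:link}) asks each finite set to have a well placed point, either inside it or outside it. Our purpose is to give a simpler proof of his main result, \cite[Theorem~3.5]{zaremsky22}, in its full generality:

\begin{main:retract}
Suppose that $X$ satisfies the Morse Criterion, and satisfies the Link Criterion in the range $I$. If $t<s$ and $(t,s]\subseteq I$, then $\rips_s(X)$ deformation retracts onto $\rips_t(X)$, so the inclusion is a homotopy equivalence. If $(t,\infty)\subseteq I$, then $\rips_t(X)$ is contractible.
\end{main:retract}

The original proof extends the discrete Morse theory of Bestvina and Brady \cite{bestvina97} to functions whose values may accumulate. This involves extending a well founded partial order to a well order, followed by a transfinite induction \cite[Lemma~1.8 and Corollary~1.11]{zaremsky22}. One then shows that $(\diam,-\dim)$ is a Morse function in the new sense, splits each descending link as a join, and contracts one factor or the other according to which alternative of the Link Criterion holds \cite[Lemmas~2.5 and~3.4]{zaremsky22}. There is a streamlined account of the machinery in \cite[Section~2]{zaremskyZn}, but it assumes that distances are integers and that simplices of each diameter have bounded size, and it quotes the Morse Lemma from \cite{zaremsky22}. Varisco and Zaremsky \cite{varisco21} prove an equivariant version, using Morse functions with a closed and discrete set of vertex values. The recent criterion of M\'emoli and Wang \cite{memoli26} has a similar conclusion but, as they point out, does not apply to discrete spaces. We know of no earlier proof of the theorem that avoids Morse theory.

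Our starting point is to enlarge a simplex of diameter $r$ to its \emph{ball hull}, the intersection of the closed $r$-balls containing it. For a ball hull the well placed point cannot be outside, so there is a vertex at distance less than $r$ from all the others. Sliding barycenters in straight lines toward such vertices removes every simplex of diameter $r$ in a single move. The Morse Criterion is needed only to see that finitely many moves suffice for any compact set. No links are computed and no ordering of the simplices is chosen. The one result we quote is the compression lemma from the proof of the Whitehead Theorem, and Proposition~\ref{prop:equivariant} shows how to do without it.

Several ingredients have precedents. Ball hulls are classical in convex geometry; see for example \cite{jahn17}. They are also intersections of maximal simplices, which are familiar from nerve arguments \cite{bjorner95}. Sending barycenters to metric centers is a known device in reconstruction theorems for Vietoris--Rips complexes, as in \cite{majhi22,oudot26}. Passing to a finite subcomplex and shrinking it step by step goes back to Rips \cite[Proposition~III.$\Gamma$.3.23]{bridson99}, and is also Virk's strategy for $\Z^n$ \cite{virk24}. Finally, the vertices toward which we slide are of the same kind as the cone points of descending face links in \cite[Lemma~3.4]{zaremsky22}. What we add is the observation that ball hulls reduce the Link Criterion to this one case, and make these vertices compatible across nested simplices.

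\medskip

The whole proof is in Sections~\ref{sec:rips} and~\ref{sec:link}, which treat one criterion each. Section~\ref{sec:examples} has two examples, and readers interested in group actions will find the equivariant statement in Section~\ref{sec:groups}.

\section{Vietoris--Rips complexes and the Morse Criterion}\label{sec:rips}

Throughout, $(X,d)$ is a non-empty metric space, with open balls $B_r(x)$ and closed balls $\cB_r(x)$. A \emph{simplex} is a non-empty finite subset of $X$, and $\rips(X)=\rips_\infty(X)$ is the complex of all simplices. For $t\ge 0$ the subcomplex $\rips_t(X)$ consists of the simplices of diameter at most $t$, and for $t<0$ we set $\rips_t(X)=\rips_0(X)$. We identify complexes with their geometric realizations. Deformation retractions fix their target pointwise at all times.

\begin{definition}[Morse Criterion \cite{zaremsky22}]\label{def:morse}
The \emph{Morse Criterion} holds for $X$ if all balls are finite and there is no infinite sequence of simplices $\sigma_1\subsetneq\sigma_2\supsetneq\sigma_3\subsetneq\sigma_4\supsetneq\cdots$ with
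\[
\diam(\sigma_1)=\diam(\sigma_2)>\diam(\sigma_3)=\diam(\sigma_4)>\cdots.
\]
\end{definition}

From now on we assume that balls in $X$ are finite.

\begin{definition}[Ball hull]
Let $\sigma$ be a simplex of diameter $r$. Its \emph{ball hull} $\hull{\sigma}$ is the intersection of all the balls $\cB_r(y)$, $y\in X$, that contain $\sigma$.
\end{definition}

\begin{observation}\label{obs:hull}
Let $\sigma$ be a simplex of diameter $r$. Then $\hull{\sigma}$ is a simplex of diameter $r$ containing $\sigma$. If $\tau\subseteq\hull{\sigma}$ also has diameter $r$, then $\hull{\tau}\subseteq\hull{\sigma}$.
\end{observation}

\begin{proof}
Clearly $\sigma\subseteq\hull{\sigma}$. For each $x\in\sigma$ the ball $\cB_r(x)$ contains $\sigma$, and hence $\hull{\sigma}$. It follows that $\hull{\sigma}$ is finite, and that for each $y\in\hull{\sigma}$ the ball $\cB_r(y)$ contains $\sigma$, and hence $\hull{\sigma}$. Thus $\diam(\hull{\sigma})=r$. Finally, any closed $r$-ball containing $\sigma$ contains $\tau$, and hence $\hull{\tau}$.
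\end{proof}

Call a subcomplex $K$ of $\rips(X)$ \emph{saturated} if $\sigma\in K$ implies $\hull{\sigma}\in K$. Unions of saturated subcomplexes are saturated. Since taking ball hulls preserves diameter, if $K$ is saturated then so is $K\cap\rips_s(X)$, and so is the subcomplex $K_{<r}$ of simplices of $K$ with diameter less than $r$.

\begin{lemma}\label{lem:finite}
If $X$ satisfies the Morse Criterion, then every simplex lies in a finite saturated subcomplex.
\end{lemma}

\begin{proof}
Call a simplex \emph{bad} if it lies in no finite saturated subcomplex. If $\sigma$ is bad, then $\hull{\sigma}$ has a bad face of smaller diameter. Indeed, otherwise we could choose a finite saturated subcomplex containing each face of smaller diameter, and take the union of these with $\hull{\sigma}$ and its faces. This union is finite, contains $\sigma$, and is saturated by Observation~\ref{obs:hull}.

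Now suppose bad simplices exist, and let $\sigma_1$ be one that is minimal under inclusion. Let $\sigma_2=\hull{\sigma}_1$, and let $\sigma_3$ be a bad face of $\sigma_2$ of smaller diameter. Passing to a face, we can take $\sigma_3$ to be a minimal bad simplex too. We have $\sigma_1\ne\sigma_2$, since $\sigma_2$ has a bad proper face and $\sigma_1$ does not. Repeating the construction from $\sigma_3$, and so on, produces a sequence that the Morse Criterion forbids.
\end{proof}

\section{The Link Criterion}\label{sec:link}

By a \emph{center} of a simplex $F$ of diameter $r$ we mean a vertex $z\in F$ with $F\subseteq B_r(z)$.

\begin{definition}[Link Criterion \cite{zaremsky22}]\label{def:link}
The \emph{Link Criterion} holds for a simplex $F$ of diameter $r$ if either $F$ has a center, or some $z\in X\setminus F$ satisfies
\begin{equation}\label{eq:outside}
\bigcap_{f\in F}\cB_r(f)\subseteq\cB_r(z).
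\end{equation}
It holds for $X$ \emph{in the range} $I\subseteq\R$ if it holds for all simplices with diameter in $I$.
\end{definition}

The reason for introducing ball hulls is that they rule out the second alternative.

\begin{lemma}\label{lem:center}
If a ball hull $F=\hull{\sigma}$ satisfies the Link Criterion, then it has a center.
\end{lemma}

\begin{proof}
Let $r=\diam(\sigma)=\diam(F)$, and suppose $z$ satisfies \eqref{eq:outside}. If a ball $\cB_r(y)$ contains $\sigma$ then it contains $F$, so $y$ lies in the left side of \eqref{eq:outside}, and so $z\in\cB_r(y)$. Hence $z\in\hull{\sigma}=F$. Thus the second alternative fails, and the first must hold.
\end{proof}

\begin{lemma}\label{lem:slide}
Suppose $X$ satisfies the Link Criterion in the range $I$, and let $r\in I$ be positive. Then every saturated subcomplex $K$ of $\rips_r(X)$ deformation retracts onto $K_{<r}$.
\end{lemma}

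\begin{proof}
To each $\sigma\in K$ we assign two simplices $c(\sigma)\subseteq\sigma^+$ of $K$. If $\diam(\sigma)<r$, both are $\sigma$ itself. If $\diam(\sigma)=r$, then $\sigma^+=\hull{\sigma}$ and $c(\sigma)$ is the set of centers of $\hull{\sigma}$, which is non-empty by Lemma~\ref{lem:center}. In either case $\sigma\subseteq\sigma^+\subseteq B_r(z)$ for all $z\in c(\sigma)$. Also, $\tau\subseteq\sigma$ implies $\tau^+\subseteq\sigma^+$: this is trivial if $\diam(\tau)<r$, and follows from Observation~\ref{obs:hull} otherwise.

Let $\rho$ send the barycenter of each $\sigma\in K$ to the barycenter of $c(\sigma)$. A simplex of the barycentric subdivision of $K$ is given by a chain $\sigma_0\subsetneq\cdots\subsetneq\sigma_k$, and for $i\le j$ and $z\in c(\sigma_j)$ we have
\[
c(\sigma_i)\subseteq\sigma_i^+\subseteq\sigma_j^+\subseteq B_r(z).
\]
So $c(\sigma_0)\cup\cdots\cup c(\sigma_k)$ is a face of $\sigma_k^+$ of diameter less than $r$. Therefore $\rho$ extends, affinely on each simplex of the subdivision, to a map $\rho\colon K\to K_{<r}$, and this map is the identity on $K_{<r}$. For $x$ in the simplex given by the chain above, $x$ and $\rho(x)$ both lie in the simplex $\sigma_k^+$ of $K$. Hence $(x,u)\mapsto(1-u)x+u\rho(x)$, for $0\le u\le 1$, is the desired deformation retraction.
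\end{proof}

To finish we use the compression lemma, applied to an identity map.

\begin{cit}\cite[Lemma~4.6]{hatcher02}\label{cit:compression}
Let $A$ be a non-empty subcomplex of a CW complex $Y$. Suppose that for all $n\ge0$, every map $(D^n,\partial D^n)\to(Y,A)$ is homotopic rel $\partial D^n$ to a map into $A$. Then $Y$ deformation retracts onto $A$.
\end{cit}

\begin{theorem}\label{thrm:main}
Suppose that $X$ satisfies the Morse Criterion, and satisfies the Link Criterion in the range $I$. If $t<s$ and $(t,s]\subseteq I$, then $\rips_s(X)$ deformation retracts onto $\rips_t(X)$, so the inclusion is a homotopy equivalence. If $(t,\infty)\subseteq I$, then $\rips_t(X)$ is contractible.
\end{theorem}

\begin{proof}
In the second case set $s=\infty$. Since $\rips(X)$ is a cone on any of its vertices, in both cases it suffices to deformation retract $\rips_s(X)$ onto $\rips_t(X)$.

Let $K$ be a finite saturated subcomplex of $\rips_s(X)$. If $K\not\subseteq\rips_t(X)$, then the largest diameter $r$ of a simplex of $K$ is positive, exceeds $t$, and lies in $I$. By Lemma~\ref{lem:slide}, $K$ deformation retracts onto $K_{<r}$, which is saturated, contains $K\cap\rips_t(X)$, and has fewer simplices than $K$. By induction, $K$ deformation retracts onto $K\cap\rips_t(X)$.

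Any map $(D^n,\partial D^n)\to(\rips_s(X),\rips_t(X))$ has its image in finitely many simplices, by compactness, and hence in such a $K$, by Lemma~\ref{lem:finite}. It is therefore homotopic rel $\partial D^n$ to a map into $\rips_t(X)$, and Citation~\ref{cit:compression} applies.
\end{proof}

\begin{remark}\label{rmk:converse}
Lemma~\ref{lem:center} has a converse. If $z$ is a center of $\hull{F}$, then either $z\in F$ and $z$ is a center of $F$, or $z\notin F$ and \eqref{eq:outside} holds, because \eqref{eq:outside} says exactly that $z\in\hull{F}$. So, when balls are finite, the Link Criterion in the range $I$ is equivalent to the statement that every ball hull with diameter in $I$ has a center.
\end{remark}

\section{Examples}\label{sec:examples}

Let us first see the retraction in a familiar space.

\begin{example}[Square lattice]
Give $\Z^2$ the euclidean metric. The ball hull of the edge $\{(-1,0),(1,0)\}$ is the cross $\{(0,0),(\pm1,0),(0,\pm1)\}$, whose only center is the origin. Every simplex of diameter $2$ has a translate of this cross as its ball hull, and Lemma~\ref{lem:slide} slides its barycenter to the middle of the cross. This deformation retracts $\rips_2(\Z^2)$ onto $\rips_{\sqrt2}(\Z^2)$. The ball hull of $\{(0,0),(1,1)\}$, on the other hand, is the vertex set of a unit square, which has no center. Correspondingly $\rips_1(\Z^2)\to\rips_{\sqrt2}(\Z^2)$ is not a homotopy equivalence, since it kills the loop around this square.
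\end{example}

The next example shows that Lemma~\ref{lem:finite} is a necessary step: one can have a retraction at every scale and still never reach $\rips_t(X)$.

\begin{example}[An infinite strip]
Let $X=\{p_1,p_2,\dots\}$. For each $n$, join $p_n$ to $p_{n+2}$ by an edge of length $1$ and to $p_{n+1}$ by an edge of length $r_n=1+2^{-n}$, and use the path metric. Balls are finite, and non-adjacent points are at distance at least $2$. The simplices of diameter $r_n$ are $\{p_n,p_{n+1}\}$ and $T_n=\{p_n,p_{n+1},p_{n+2}\}$. Both have ball hull $T_n$, which has center $p_{n+2}$, so by Remark~\ref{rmk:converse} the Link Criterion holds in the range $(1,3/2]$. However, $\rips_{3/2}(X)$ is a connected strip of triangles, while $\rips_1(X)$ consists of two disjoint rays. Here any saturated subcomplex containing $T_1$ contains every $T_n$, and the Morse Criterion fails.
\end{example}

\section{Application: Group actions}\label{sec:groups}

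The homotopy in Lemma~\ref{lem:slide} involves no choices. By running these homotopies on a fixed schedule we get an explicit deformation retraction, with no appeal to Citation~\ref{cit:compression}, and it is automatically equivariant. Compare \cite{varisco21}, where equivariance is obtained from an equivariant Morse Lemma.

\begin{proposition}\label{prop:equivariant}
In the setting of Theorem~\ref{thrm:main}, with $s=\infty$ in the second case, there is a deformation retraction of $\rips_s(X)$ onto $\rips_t(X)$ that commutes with every isometry of $X$.
\end{proposition}

\begin{proof}
Let $D$ be the set of diameters of simplices in $\rips_s(X)$ but not in $\rips_t(X)$. Since balls are finite, $X$ and $D$ are countable. Choose numbers $w_r>0$, for $r\in D$, with sum at most $1$, and set $a_r=\sum_{q>r}w_q$ and $J_r=[a_r,a_r+w_r]$. If $q>r$, then $J_q$ ends no later than $J_r$ begins.

For a finite saturated $K\subseteq\rips_s(X)$, let $H_K$ be the deformation retraction onto $K\cap\rips_t(X)$ from the proof of Theorem~\ref{thrm:main}, timed so that the step at diameter $r$ runs at constant speed during $J_r$ and nothing moves between steps. The path of a point during the step at $r$ depends only on the point and on $r$, and is constant if the point lies in a simplex of diameter less than $r$. Hence $H_L$ restricts to $H_K$ whenever $K\subseteq L$. The finite saturated subcomplexes of $\rips_s(X)$ are closed under finite unions and cover it by Lemma~\ref{lem:finite}, so the $H_K$ assemble to a single homotopy $H$. It is continuous on each $\sigma\times[0,1]$, and so is continuous. Isometries preserve diameters, ball hulls, centers and barycenters, so they commute with $H$.
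\end{proof}

In particular, if $(t,\infty)\subseteq I$ then every finite group of isometries of $X$ has a contractible fixed set in $\rips_t(X)$. Indeed, this set is a deformation retract of the fixed set in $\rips(X)$, which contracts along straight lines to the barycenter of an orbit.

\end{document}
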